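\documentclass[10pt,a4paper]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[utf8]{inputenc}
\usepackage{parskip}
\usepackage{hyperref}

\def\PP{\mathbb{P}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\cN{\mathcal{N}}
\def\cE{\mathcal{E}}
\def\cM{\mathcal{M}}
\def\cF{\mathcal{F}}
\def\cD{\mathcal{D}}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\sgn}{\operatorname{sgn}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{exx}[thm]{Example}
\newenvironment{ex}
  {\pushQED{\qed}\exx}
  {\popQED\endexx}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{que}{Question}

\title{Curves with and without generators of rank three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

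\begin{abstract}
\noindent We study the equations of a projective curve through the ranks of its quadrics. We prove that the ideal of a smooth curve of genus $g$, embedded by a complete linear system of degree at least $2g+2$, is generated by quadrics of rank three, in every characteristic other than two. This lowers the rank four in Saint-Donat's theorem to the smallest possible value, which for $g \ge 2$ was known from degree $4g+4$ on. We show that the degree bound is sharp, and we give a singular curve of degree $2g+2$ for which the statement fails. In characteristic zero we extend the result to all secant varieties, where symmetric determinants take the place of the quadrics.
\end{abstract}

\section{Introduction}

The \emph{rank} of a quadratic form is the least number of variables needed to write it, after a linear change of coordinates. If the ideal of a projective variety is generated by quadrics, its \emph{rank index} is the least $k$ such that quadrics of rank at most $k$ suffice. An irreducible variety which spans its ambient space lies on no quadric of rank one or two, so the best one can hope for is rank index three. This happens precisely when there is a generating set in which each member becomes the binomial $y_0y_2-y_1^2$ in coordinates of its own.

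For curves the classical results concern rank four. Saint-Donat \cite{SD} proved that a smooth linearly normal curve of genus $g$ and degree $d \ge 2g+2$ has rank index at most four. Green \cite{Green} proved that the quadrics through a canonical curve are spanned by those of rank at most four, and Eisenbud, Koh, and Stillman \cite{EKS} showed that for $d \ge 4g+2$ the $2\times 2$-minors of a single matrix generate the ideal. The study of generators of rank three was initiated by Han, Lee, Moon, and Park \cite{HLMP}, who found them for Veronese embeddings and expected them for all sufficiently ample line bundles. That expectation was confirmed by Agostini and Park \cite{AP}. For curves one can ask for the exact degree from which it holds. The best answer that we know of is due to Park \cite{Park}: the rank index is three if $d \ge 4g+4$, and also if $g \le 1$ and $d \ge 2g+2$. For every $g \ge 2$ this leaves open the range $2g+2 \le d \le 4g+3$.

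Our singular example (Theorem \ref{thm:singular}) follows an argument of Nicklasson \cite[Theorem 3.6]{Nic}, who credits the technique to Conca. Since rank does not depend on coordinates, a question about the shape of the generators in unknown coordinates can be decided by locating the members of low rank in the space of quadrics of the ideal. For a certain Bayesian network she finds that there are just five quadrics of rank at most four, and from their relative position she deduces that the ideal is not toric in any basis. For a smooth curve of degree $2g+2$ we similarly single out finitely many quadrics of rank three, one for each non-special square root of the line bundle, and everything depends on their relative position. To determine it we use theta functions.

Section 2 collects what we need about quadrics, symmetric products, and theta divisors. For the general theory of curves we refer to \cite{ACGH}.

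In Section 3 we determine the degree from which smooth curves have rank index three. Theorem \ref{thm:main} says that $d \ge 2g+2$ is enough for every smooth curve and every line bundle. By Theorem \ref{thm:sharp} the bound cannot be lowered for any $g \ge 2$. In Theorem \ref{thm:singular} we carry out a rank computation like the one in \cite{Nic} for a monomial curve of degree $2g+2$, and find that its rank index is four. So smoothness cannot be dropped either.

A quadric of rank three is the determinant of a symmetric $2 \times 2$-matrix of linear forms. In Section 4 we pass to larger matrices. Theorem \ref{thm:secant} shows, in characteristic zero, that the ideal of the variety swept out by the spans of $m-1$ points of the curve is generated by symmetric $m \times m$-determinants as soon as $d \ge 2g+2m-2$.

Section 5 contains three questions which our results leave open.

\section{Preliminaries}

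We work over an algebraically closed field $K$ of characteristic different from two. A \emph{curve} is an integral projective curve over $K$, and its \emph{genus} $g$ is the arithmetic genus. For a very ample line bundle $L$ on a curve $C$ we put $V=H^0(C,L)$, and we let $I(C,L) \subset \Sym V$ be the homogeneous ideal of the embedded curve. A line bundle $A$ is \emph{special} if $H^1(C,A) \ne 0$. In the rest of this section $C$ is smooth.

\subsection{Quadrics of rank three}

The following description is well known, and is the starting point of \cite{HLMP} and \cite{Park}.

\begin{lem}\label{lem:rank3}
The quadrics of rank three in $I(C,L)$ are the forms
\begin{equation}\label{eq:rank3}
(hs^2)(ht^2)-(hst)^2,
\end{equation}
where $L \cong A^{2}(B)$ for a line bundle $A$ and an effective divisor $B$, the section $h$ of $\cO(B)$ has divisor $B$, and $s,t \in H^0(C,A)$ are linearly independent.
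\end{lem}
\begin{proof}
The form \eqref{eq:rank3} vanishes on $C$. It has rank three, because $s/t$ is not constant and so $hs^2$, $hst$, $ht^2$ are linearly independent. Conversely, write a quadric of rank three in $I(C,L)$ as $\ell_0\ell_2-\ell_1^2$, and let $B$ be the divisor of common zeros of $\ell_0,\ell_1,\ell_2$ on $C$. The sections $\ell_i/h$ define a non-constant morphism from $C$ to the conic $y_0y_2=y_1^2$. This conic is the image of $\PP^1$ under $(s^2:st:t^2)$, and we take for $A$ the pullback of $\cO_{\PP^1}(1)$.
\end{proof}

\subsection{Symmetric products}

Fix an integer $m \ge 2$. If $m>2$ we assume that $K$ has characteristic zero. Only the case $m=2$ is needed for Theorem \ref{thm:main}.

Let $\pi: C^m \to C_m$ be the map to the symmetric product, and let $\Delta \subset C^m$ be the sum of the diagonals $x_i=x_j$ for $i<j$. For a line bundle $A$ on $C$, let $\cS_A$ and $\cN_A$ be the symmetric and the alternating part of $\pi_*(A^{\boxtimes m})$. In local coordinates an alternating function is the Vandermonde determinant times a symmetric function. Hence $\cS_A$ and $\cN_A$ are line bundles on $C_m$, and
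\[
\pi^*\cS_A \cong A^{\boxtimes m}, \qquad \pi^*\cN_A \cong A^{\boxtimes m}(-\Delta), \qquad \cN_{A \otimes A'} \cong \cN_A \otimes \cS_{A'}.
\]
For a point $p \in C$, the bundle $\cS_{\cO(p)}$ is associated to the divisor $X_p \cong C_{m-1}$ of those $D \in C_m$ which contain $p$. We define $\cE_L=\cS_L \otimes \cN_{\cO}^{2}$, so that
\begin{equation}\label{eq:E}
\cE_{A \otimes A'} \cong \cN_A \otimes \cN_{A'} \quad \text{and} \quad \cE_L(-X_p) \cong \cE_{L(-p)}.
\end{equation}
The global sections of $\cE_L$ are the symmetric sections of $L^{\boxtimes m}$ which vanish on $2\Delta$. Here it is enough to require vanishing on $\Delta$, since a symmetric function divided by the Vandermonde determinant is alternating.

\emph{Polarization} identifies $\Sym^m V$ with the space of symmetric sections of $L^{\boxtimes m}$, by
\[
v_1 \cdots v_m \mapsto \sum_{\sigma \in S_m} v_{\sigma(1)}(x_1) \cdots v_{\sigma(m)}(x_m).
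\]
Let $\Sigma_{m-1}$ denote the closure of the union of the linear spaces spanned by $m-1$ points of the embedded curve. In particular $\Sigma_1=C$. The next lemma is standard, compare \cite{ENP} and \cite{AP}.

\begin{lem}\label{lem:polar}
Polarization identifies the forms of degree $m$ vanishing on $\Sigma_{m-1}$ with $H^0(C_m,\cE_L)$.
\end{lem}
\begin{proof}
Let $F$ be a form of degree $m$, and let $x_1, \ldots, x_{m-1}$ be vectors in the affine cone over $C$. Expand $F(t_1x_1+\dots+t_{m-1}x_{m-1})$ as a polynomial in the $t_i$. Each coefficient is a non-zero multiple of a value of the polarization of $F$ in which some argument is repeated. The coefficient of $t_1^2t_2 \cdots t_{m-1}$ is such a multiple of the value at $(x_1,x_1,x_2,\ldots,x_{m-1})$. Hence $F$ vanishes on $\Sigma_{m-1}$ if and only if its polarization vanishes on $\Delta$.
\end{proof}

A non-special line bundle $A$ of degree $g+m-1$ has exactly $m$ independent sections $s_1,\ldots,s_m$. We put
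\[
w_A=\det\big(s_i(x_k)\big)_{i,k} \in H^0(C_m,\cN_A).
\]
This section is non-zero, and well defined up to a scalar. Suppose that $A'$ is a second such bundle, with basis $t_1,\ldots,t_m$, and that $L \cong A \otimes A'(B)$ where $B$ is the divisor of a section $h$. We then have the form
\[
Q_B(A,A')=\det(hs_it_j)_{i,j} \in \Sym^m V,
\]
which is also well defined up to a scalar. Its polarization is
\begin{equation}\label{eq:det}
\sum_{\sigma,\tau \in S_m} \sgn(\sigma)\sgn(\tau) \prod_{k=1}^m \big(hs_{\sigma(k)}t_{\tau(k)}\big)(x_k) = h(x_1)\cdots h(x_m)\, w_A\, w_{A'}.
\end{equation}
When $A=A'$ we use the same basis twice, so that the matrix is symmetric. For $m=2$ the form $Q_B(A,A)$ is the quadric \eqref{eq:rank3}.

\subsection{Theta divisors}

Let $J=\Pic^0(C)$, and let $u: C_m \to \Pic^m(C)$ be the map $D \mapsto \cO(D)$. For a line bundle $A$ of degree $g+m-1$ we define
\[
\Theta_A=\{ \xi \in \Pic^m(C) \ | \ H^0(C,A \otimes \xi^{-1}) \ne 0 \}.
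\]
This is a copy of the theta divisor, so it defines a principal polarization. For $\alpha \in J$ the divisor $\Theta_{A \otimes \alpha}$ is the translate of $\Theta_A$ by $\alpha$.

We recall the determinantal description of the theta divisor, see \cite[Chapter IV]{ACGH} and \cite[Chapter 17]{Pol}. Suppose that the cohomology of a family of line bundles of degree $g-1$ on $C$ is computed by a map between two vector bundles of the same rank on the base. Then the pullback of the theta divisor to the base is the zero scheme of the determinant of this map.

\begin{lem}\label{lem:pullback}
Let $A$ have degree $g+m-1$. Then $u^*\cO(\Theta_A) \cong \cN_A$. If $A$ is non-special, then $u^*\Theta_A$ is the divisor of the section $w_A$ of $\cN_A$. If $A$ is special, then $u(C_m) \subseteq \Theta_A$.
\end{lem}
\begin{proof}
If $A$ is special then $h^0(A)>m$, so $H^0(C,A(-D)) \ne 0$ for every $D \in C_m$. This proves the last claim.

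Let $A$ be non-special. Let $\cD \subset C_m \times C$ be the universal divisor, and let $A^{[m]}$ be the direct image of $A|_{\cD}$ on $C_m$, a vector bundle of rank $m$. Since $H^1(C,A)=0$, the cohomology of the family $A(-\cD)$ is computed by the evaluation map
\[
H^0(C,A) \otimes \cO_{C_m} \to A^{[m]}.
\]
Pull this map back to $C^m$, and compose it with evaluation at $x_1,\ldots,x_m$. The determinant of the second map is locally the Vandermonde determinant, and that of the composition is $\det(s_i(x_k))$. So $\pi^*u^*\Theta_A$ is the divisor of $\det(s_i(x_k))$ minus $\Delta$. This is also the pullback of the divisor of $w_A \in H^0(C_m,\cN_A)$, which proves the second claim.

In particular the first claim holds for all non-special $A$. These are dense in $\Pic^{g+m-1}(C)$, and by the seesaw theorem the claim is a closed condition on $A$.
\end{proof}

We also need Mumford's theorem that the theta group acts irreducibly on sections \cite[\S 1, Theorem 2]{Mumford}, in the following form.

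\begin{thm}[\cite{Mumford}]\label{thm:mumford}
Let $\cM$ be an ample line bundle on an abelian variety, with $h^0(\cM)$ not divisible by the characteristic. Let $H$ be the group of translations which preserve the isomorphism class of $\cM$. Then the translates under $H$ of any divisor in $|\cM|$ span the linear system $|\cM|$.
\end{thm}

\section{Conditions for rank index three}

In the range of degrees that we consider, the ideal is known to be generated in degree two.

\begin{thm}[\cite{SD}, \cite{Fujita}]\label{thm:SD}
Let $C$ be a curve of genus $g$, and let $L$ be a line bundle of degree at least $2g+2$. Then $L$ is very ample, and $I(C,L)$ is generated by quadrics.
\end{thm}

So the problem is whether the quadrics \eqref{eq:rank3} span the vector space $I(C,L)_2$. For smooth curves they do, and a finite set of them is enough.

\begin{thm}\label{thm:main}
Let $C$ be a smooth curve of genus $g$, and let $L$ be a line bundle of degree $d \ge 2g+2$. Then $I(C,L)$ is generated by quadrics of rank three. More precisely, let $\Gamma$ be a general divisor in $|L|$. Then $I(C,L)$ is generated by the quadrics $Q_B(R,R)$, where $B \le \Gamma$ is an effective divisor of degree $d-2g-2$ and $R$ is a non-special line bundle with $R^2 \cong L(-B)$.
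\end{thm}

The proof rests on two lemmas. The first one trades a product $w_Aw_{A'}$ for a linear combination of squares. We state it for all $m$, as it is used again in Section 4.

\begin{lem}\label{lem:squares}
Let $C$ be smooth, and let $L$ have degree $2g+2m-2$. The line bundle $\cM_L=\cO(\Theta_A+\Theta_{A'})$ on $\Pic^m(C)$ is the same for all $A$ and $A'$ of degree $g+m-1$ with $A \otimes A' \cong L$, and $u^*\cM_L \cong \cE_L$. The image of
\[
u^*: H^0(\Pic^m(C),\cM_L) \to H^0(C_m,\cE_L)
\]
is spanned by the sections $w_R^2$, where $R$ is non-special and $R^2 \cong L$. It contains $w_Aw_{A'}$ whenever $A$ and $A'$ as above are both non-special.
\end{lem}
\begin{proof}
As $J$ is divisible, there is a line bundle $R_0$ with $R_0^2 \cong L$. Then $A \cong R_0 \otimes \alpha$ and $A' \cong R_0 \otimes \alpha^{-1}$ for some $\alpha \in J$. By the theorem of the square, $\Theta_A+\Theta_{A'}$ is linearly equivalent to $2\Theta_{R_0}$. The isomorphism $u^*\cM_L \cong \cE_L$ follows from Lemma \ref{lem:pullback} and \eqref{eq:E}.

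Let $\theta_{A,A'}$ be a section of $\cM_L$ with divisor $\Theta_A+\Theta_{A'}$. If $A$ or $A'$ is special, then $u^*\theta_{A,A'}=0$ by Lemma \ref{lem:pullback}. Otherwise $u^*\theta_{A,A'}$ and $w_Aw_{A'}$ are sections of $\cE_L$ with the same divisor, so they agree up to a non-zero scalar.

The bundle $\cM_L$ is twice a principal polarization. Hence $h^0(\cM_L)=2^g$, which is not divisible by the characteristic, and the translations preserving $\cM_L$ are those by the points of order dividing two. The corresponding translates of $2\Theta_{R_0}$ are the divisors $2\Theta_R$ with $R^2 \cong L$. By Theorem \ref{thm:mumford} the sections $\theta_{R,R}$ span $H^0(\cM_L)$. Applying $u^*$ completes the proof.
\end{proof}

The second lemma concerns finite sets of points. It is a version of the classical argument behind Saint-Donat's theorem, and we include a proof. Recall that points of $\PP^n$ are in \emph{linearly general position} if any $n+1$ of them span $\PP^n$. For a subset $S$ of $n$ such points, let $\ell_S$ be an equation of the hyperplane they span.

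\begin{lem}\label{lem:points}
Let $\Gamma \subset \PP^n$ be a set of $d$ points in linearly general position, with $n+1 \le d \le 2n$. Then $I(\Gamma)_2$ is spanned by the products $\ell_S\ell_{S'}$, where $|S|=|S'|=n$ and $S \cup S'=\Gamma$.
\end{lem}
\begin{proof}
We use induction on $d$. For $d=n+1$ we may take $\Gamma$ to be the coordinate points, and the products are the monomials $y_iy_j$ with $i \ne j$.

Let $d>n+1$, and let $U \subseteq I(\Gamma)_2$ be the span of the products. Choose $p \in \Gamma$ and put $\Gamma'=\Gamma \setminus \{p\}$. For an $n$-subset $S \subset \Gamma'$ the form $\ell_S$ does not vanish at $p$. We fix a vector representing $p$ and normalize so that $\ell_S(p)=1$. By induction $I(\Gamma')_2$ is spanned by the quadrics
\[
q(T,T')=\ell_{\Gamma' \setminus T}\, \ell_{\Gamma' \setminus T'},
\]
where $T$ and $T'$ are disjoint subsets of $\Gamma'$ of size $d-1-n$. Since $2(d-1-n)<d-1$, there is always a point of $\Gamma'$ outside $T \cup T'$.

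Suppose that $T''$ is obtained from $T'$ by exchanging one element for such a point. The linear form $\ell_{\Gamma' \setminus T'}-\ell_{\Gamma' \setminus T''}$ vanishes at $p$ and at the $n-1$ points of $\Gamma' \setminus (T' \cup T'')$. The latter points include $T$, so these $n$ points together with $\Gamma' \setminus T$ cover $\Gamma$. Hence $q(T,T')-q(T,T'') \in U$. The same holds if we exchange an element of $T$. Any two pairs $(T,T')$ are connected by a sequence of such exchanges, since an element of $T$ and an element of $T'$ can be swapped in three steps. Therefore $I(\Gamma')_2=U+Kq$ for a single quadric $q$ with $q(p)=1$. It follows that $I(\Gamma)_2=U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We take $m=2$ and put $n=d-g-1$, so that $\dim V=n+2$. The divisor $\Gamma$ is cut out by a general $v \in V$, and it consists of $d$ distinct points in linearly general position in the hyperplane $\PP^n$ defined by $v$. In characteristic zero this is the general position theorem \cite[Chapter III]{ACGH}. In positive characteristic it holds for curves which are not strange \cite{Rathmann}, and our curve is not strange by \cite[Theorem IV.3.9]{Hartshorne}. The inequality $d \ge 2g+2$ says that $d \le 2n$, so Lemma \ref{lem:points} applies to $\Gamma$.

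Consider one of the products $\ell_S\ell_{S'}$ in that lemma. Put $B=S \cap S'$, $D=S \setminus B$ and $D'=S' \setminus B$. Then $\Gamma=B+D+D'$, where $D$ and $D'$ have degree $g+1$ and $B$ has degree $d-2g-2$. The $n$ points of $S'$ are linearly independent, so the bundle $A=\cO(D) \cong L(-S')$ has exactly two independent sections. Hence $A$ is non-special, and so is $A'=\cO(D')$. Choose bases $s_1,s_2$ and $t_1,t_2$ for their sections, such that $s_1$ and $t_1$ have divisors $D$ and $D'$. Let $h$ have divisor $B$, scaled so that $v=hs_1t_1$. Modulo $v$ we get
\[
Q_B(A,A')=(hs_1t_1)(hs_2t_2)-(hs_1t_2)(hs_2t_1) \equiv -(hs_1t_2)(hs_2t_1).
\]
Neither of the last two factors is a multiple of $v$, and they vanish on $S$ and $S'$ respectively. So the restriction of $Q_B(A,A')$ to $\PP^n$ is a non-zero multiple of $\ell_S\ell_{S'}$.

By Lemma \ref{lem:points} the restrictions of these quadrics span $I(\Gamma)_2$. The restriction map $I(C,L)_2 \to I(\Gamma)_2$ is injective, because $C$ lies on no reducible quadric. Hence the quadrics $Q_B(A,A')$ span $I(C,L)_2$.

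Now apply Lemma \ref{lem:squares} to the bundle $L(-B) \cong A \otimes A'$, which has degree $2g+2$. It gives scalars $c_R$ such that
\[
w_Aw_{A'}=\sum_R c_R\, w_R^2,
\]
where the sum is over the non-special square roots $R$ of $L(-B)$. We multiply this identity by $h(x_1)h(x_2)$. By \eqref{eq:det} and the injectivity of polarization, the result is
\[
Q_B(A,A')=\sum_R c_R\, Q_B(R,R).
\]
So the quadrics $Q_B(R,R)$ span $I(C,L)_2$. They have rank three by Lemma \ref{lem:rank3}, and they generate the ideal by Theorem \ref{thm:SD}.
\end{proof}

\begin{rmk}
For $d=2g+2$ we have $B=0$, and the generating set does not depend on any choice. It consists of at most $4^g$ quadrics, indexed by the non-special square roots of $L$. Each of them is a binomial in suitable coordinates. For $g \ge 1$ no coordinates serve for all of them, because a curve with a binomial ideal is rational. The five generators in \cite[Theorem 3.6]{Nic} behave in the same way.
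\end{rmk}

\begin{ex}
Let $C$ be the curve of genus two given by $z^2=(x-e_1)\cdots(x-e_6)$ with distinct $e_i$, and let $L$ be the cube of the canonical bundle. We write $y_0,\ldots,y_4$ for the basis $1,x,x^2,x^3,z$ of $V$. All sixteen square roots of $L$ are non-special. Six of them give the quadrics
\[
(y_1-e_iy_0)(y_3-e_iy_2)-(y_2-e_iy_1)^2, \qquad i=1,\ldots,6,
\]
which span the three equations of the twisted cubic. The other ten correspond to the ways of splitting the sextic into two cubics. Each cubic is a linear form in $y_0,\ldots,y_3$, and the quadric is the product of these two forms minus $y_4^2$. Any three quadrics of the first kind and one of the second kind generate $I(C,L)$.
\end{ex}

Both hypotheses of Theorem \ref{thm:main} are needed. To see this we use rank as an obstruction, as in \cite{Nic}. We begin with the degree.

\begin{thm}\label{thm:sharp}
Suppose that $K$ has characteristic zero. Let $C$ be a general smooth curve of genus $g \ge 2$, and let $L$ be a general line bundle of degree $2g+1$. Then $I(C,L)_2$ is non-zero and contains no quadric of rank three.
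\end{thm}
\begin{proof}
We have $h^0(L)=g+2$ and $h^0(L^2)=3g+3$, so
\[
\dim I(C,L)_2 \ge \binom{g+3}{2}-(3g+3)=\binom{g}{2}>0.
\]
If there is a quadric of rank three, then $L \cong A^2(B)$ as in Lemma \ref{lem:rank3}, and $a=\deg A$ is at most $g$. By the Brill--Noether theorem \cite[Chapter V]{ACGH}, the bundles of degree $a$ with at least two independent sections form a set of dimension at most $2a-g-2$. The divisor $B$ depends on $2g+1-2a$ parameters. So the bundles $L$ obtained in this way form a set of dimension at most $g-1$, and a general $L$ is not among them.
\end{proof}

For $g \ge 4$ the ideal in Theorem \ref{thm:sharp} is still generated by quadrics \cite{GL}, so its rank index is defined and at least four.

Next we turn to singular curves, for which the bound $4g+4$ in \cite{Park} is also valid. The bound $2g+2$ is not.

\begin{thm}\label{thm:singular}
Suppose that the characteristic of $K$ is not two or three. Let $C \subset \PP^5$ be the closure of the curve parameterized by
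\[
(y_0:y_3:y_5:y_6:y_7:y_8)=(1:t^3:t^5:t^6:t^7:t^8).
\]
Then $C$ is linearly normal of genus $g=3$ and degree $2g+2=8$, and its rank index is four.
\end{thm}
\begin{proof}
The only singular point of $C$ is at $t=0$. Its semigroup is generated by $3$, $5$, $7$ and has the gaps $1$, $2$, $4$, so $g=3$. By Riemann--Roch $h^0(\cO_C(1))=6$, and $C$ is linearly normal. The $21$ monomials of degree two restrict to $14$ distinct powers of $t$. Hence the quadrics through $C$ have the basis
\begin{align*}
f_1&=y_0y_6-y_3^2, & f_2&=y_0y_8-y_3y_5, & f_3&=y_3y_7-y_5^2, & f_4&=y_3y_8-y_5y_6,\\
f_5&=y_5y_7-y_6^2, & f_6&=y_5y_8-y_6y_7, & f_7&=y_6y_8-y_7^2. &&
\end{align*}
These generate the ideal by Theorem \ref{thm:SD}, and being binomials they have rank at most four. We shall prove that every quadric $f=\lambda_1f_1+\dots+\lambda_7f_7$ of rank three has $\lambda_2=0$. Then such quadrics do not span, and the theorem follows.

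Assume that $\lambda_2=1$. We can write
\[
f=(y_8+\lambda_1y_6)(y_0+\lambda_4y_3+\lambda_6y_5+\lambda_7y_6)-q,
\]
where $q$ is the quadratic form in $y_3,y_5,y_6,y_7$ with symmetric matrix
\[
M=\frac12\begin{pmatrix}
2\lambda_1 & 1 & \lambda_1\lambda_4 & -\lambda_3\\
1 & 2\lambda_3 & \lambda_4+\lambda_1\lambda_6 & -\lambda_5\\
\lambda_1\lambda_4 & \lambda_4+\lambda_1\lambda_6 & 2(\lambda_5+\lambda_1\lambda_7) & \lambda_6\\
-\lambda_3 & -\lambda_5 & \lambda_6 & 2\lambda_7
\end{pmatrix}.
\]
The two linear factors together with $y_3,y_5,y_6,y_7$ form a system of coordinates, so $\rank f=2+\rank M$. If $f$ has rank three, then $q=(ay_3+by_5+cy_6+ey_7)^2$ for some scalars $a,b,c,e$. We compare the coefficients. The entry $M_{12}$ gives $2ab=1$, so $b \ne 0$. The entries $M_{11}$, $M_{22}$, $M_{14}$, $M_{13}$, $M_{24}$, $M_{34}$, $M_{44}$ give, in this order,
\[
\lambda_1=\frac{1}{4b^2}, \quad \lambda_3=b^2, \quad e=-b^3, \quad \lambda_4=4bc, \quad \lambda_5=2b^4, \quad \lambda_6=-2b^3c, \quad \lambda_7=b^6.
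\]
The remaining entries $M_{23}$ and $M_{33}$ now read
\[
2bc=4bc-\tfrac12 bc \qquad \text{and} \qquad c^2=2b^4+\tfrac14 b^4,
\]
that is, $3bc=0$ and $4c^2=9b^4$. The first equation forces $c=0$, and then the second one contradicts $b \ne 0$.
\end{proof}

\section{Secant varieties}

In this section $K$ has characteristic zero and $C$ is smooth. The counterpart of Theorem \ref{thm:SD} for secant varieties is a special case of \cite[Theorem 1.2]{ENP}.

\begin{thm}[\cite{ENP}]\label{thm:ENP}
Let $m \ge 2$, and let $L$ have degree at least $2g+2m-2$. Then the ideal of $\Sigma_{m-1}$ is generated by forms of degree $m$.
\end{thm}

For line bundles of sufficiently large degree, the minors of a single matrix of linear forms generate this ideal. This was conjectured in \cite{EKS} and proved in \cite{AP}. By allowing several matrices we can cover the whole range of Theorem \ref{thm:ENP}, and the matrices can be taken to be symmetric.

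\begin{thm}\label{thm:secant}
Let $m \ge 2$, and let $L$ have degree $d \ge 2g+2m-2$. Then the ideal of $\Sigma_{m-1}$ is generated by determinants of symmetric $m \times m$-matrices of linear forms. More precisely, it is generated by the forms $Q_B(R,R)$, where $B$ is an effective divisor of degree $d-2g-2m+2$ and $R$ is a non-special line bundle with $R^2 \cong L(-B)$.
\end{thm}

The role of Lemma \ref{lem:points} is now played by a vanishing theorem. Its proof adapts the Fourier--Mukai method of Pareschi and Popa \cite{PP}. The surjectivity that we deduce from it in the first step of the proof of Theorem \ref{thm:secant} is essentially their result on the regularity of the subvarieties $u(C_m)$ of the Jacobian.

\begin{lem}\label{lem:vanishing}
Let $j \ge 1$, and let $L$ be a line bundle of degree at least $2g+2m-2-j$. Then $H^j(C_m,\cE_L)=0$.
\end{lem}
\begin{proof}
Choose a line bundle $A_0$ of degree $g+m-1$, and put $A=L \otimes A_0^{-1}$. Then $\deg A \ge g+m-1-j$. Let $p_1$ and $p_2$ be the projections of $C_m \times J$, and define $\mu: C_m \times J \to \Pic^m(C)$ by $\mu(D,\alpha)=\cO(D) \otimes \alpha$. We compute the cohomology of the line bundle
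\[
\cF=p_1^*\cE_L \otimes \mu^*\cO(-\Theta_{A_0})
\]
in two ways.

The isomorphism $(p_1,\mu): C_m \times J \to C_m \times \Pic^m(C)$ takes $\cF$ to $\cE_L \boxtimes \cO(-\Theta_{A_0})$. The only cohomology of $\cO(-\Theta_{A_0})$ is a one-dimensional space in degree $g$. By the K\"unneth formula
\[
H^{g+j}(C_m \times J,\cF) \cong H^j(C_m,\cE_L).
\]

On the other hand, by Lemma \ref{lem:pullback} and \eqref{eq:E} the restriction of $\cF$ to $C_m \times \{\alpha\}$ is
\[
\cE_L \otimes \cN_{A_0 \otimes \alpha^{-1}}^{-1} \cong \cN_{A \otimes \alpha}.
\]
The cohomology of this bundle is a direct summand of that of $(A \otimes \alpha)^{\boxtimes m}$ on $C^m$. So it vanishes in positive degrees when $A \otimes \alpha$ is non-special. By cohomology and base change, the sheaves $R^ip_{2*}\cF$ with $i>0$ are supported on the set $Z$ of those $\alpha$ for which $A \otimes \alpha$ is special. By Serre duality $Z$ is isomorphic to the set of effective divisor classes of degree $2g-2-\deg A$. Thus $Z$ is empty or has dimension at most $g-m+j-1$. Also $R^ip_{2*}\cF=0$ for $i>m$. It follows that $H^k(J,R^ip_{2*}\cF)$ can be non-zero only if $i=0$ and $k \le g$, or if $i>0$ and $k+i \le g+j-1$. The Leray spectral sequence gives $H^{g+j}(C_m \times J,\cF)=0$.
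\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:secant}]
By Theorem \ref{thm:ENP} and Lemma \ref{lem:polar}, it is enough to prove that the polarizations of the forms $Q_B(R,R)$ span $H^0(C_m,\cE_L)$. We use induction on $d$.

Suppose first that $d=2g+2m-2$. By Lemma \ref{lem:squares} and \eqref{eq:det} we have to show that
\[
u^*: H^0(\Pic^m(C),\cM_L) \to H^0(C_m,\cE_L)
\]
is surjective. Fix a point $p \in C$. For $k \ge m$ let $L_k=L((2k-2m)p)$, which has degree $2g+2k-2$, and let $u_k: C_k \to \Pic^k(C)$ be the natural map. Translation by $p$ identifies $\Pic^k(C)$ with $\Pic^{k+1}(C)$. It takes $\Theta_A$ to $\Theta_{A(p)}$, and hence $\cM_{L_k}$ to $\cM_{L_{k+1}}$. Under this identification $u_k$ is the restriction of $u_{k+1}$ to the divisor $X_p \cong C_k$. So for every $k \ge m$ our map factors as
\[
H^0(\cM_L) \to H^0(C_k,\cE_{L_k}) \to H^0(C_{k-1},\cE_{L_{k-1}}) \to \dots \to H^0(C_m,\cE_{L}).
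\]
For large $k$ the first map is an isomorphism, since $u_k$ is then a projective bundle. By \eqref{eq:E}, the cokernel of the restriction from $C_i$ to $C_{i-1}$ embeds in $H^1(C_i,\cE_{L_i(-p)})$. This group is zero by Lemma \ref{lem:vanishing}, because $L_i(-p)$ has degree $2g+2i-3$. Hence all the maps are surjective.

Now let $d \ge 2g+2m-1$, and choose distinct points $p_0,\ldots,p_m$ on $C$. No divisor of degree $m$ contains all of them, so the divisors $X_{p_0},\ldots,X_{p_m}$ have no common point. The Koszul complex on their equations is therefore exact. After tensoring with $\cE_L$ it has the form
\[
0 \to \cF_{m+1} \to \dots \to \cF_2 \to \cF_1 \to \cE_L \to 0,
\]
where $\cF_k$ is the direct sum of the bundles $\cE_{L(-P)}$, with $P$ running over the sums of $k$ distinct points among $p_0,\ldots,p_m$. For $j \ge 1$, the bundles $L(-P)$ occurring in $\cF_{j+1}$ have degree at least $2g+2m-2-j$. So $H^j(C_m,\cF_{j+1})=0$ by Lemma \ref{lem:vanishing}. Splitting the complex into short exact sequences, we conclude that
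\[
\bigoplus_{i=0}^m H^0(C_m,\cE_{L(-p_i)}) \to H^0(C_m,\cE_L)
\]
is surjective. On the $i$-th summand this map is multiplication by $h(x_1)\cdots h(x_m)$, where $h$ has divisor $p_i$. By \eqref{eq:det} it sends the polarization of $Q_B(R,R)$ to that of $Q_{B+p_i}(R,R)$. The claim now follows from the induction hypothesis for the bundles $L(-p_i)$.
\end{proof}

For $m=2$ this is a second proof, in characteristic zero, that the rank index is three.

\section{Open problems}

We end with three questions. The first one comes from the gap between Theorem \ref{thm:singular} and the bound $4g+4$ of \cite{Park}. On a singular curve a line bundle may have fewer than $4^g$ square roots, and we have no substitute for Theorem \ref{thm:mumford}. In degree $2g+3$ the divisor $B$ can move, which may make up for the missing roots.

\begin{que}
Does every linearly normal integral curve of genus $g$ and degree at least $2g+3$ have rank index three? Is degree $2g+2$ enough for nodal curves?
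\end{que}

Theorem \ref{thm:sharp} gives only a lower bound on the rank index. In degree $2g+1$ a general hyperplane section lies on no reducible quadric, so Lemma \ref{lem:points} has no direct analogue.

\begin{que}
Let $C$ be a smooth curve and $L$ a line bundle of degree $2g+1$ such that $I(C,L)$ is generated by quadrics. Is the rank index at most four, and for which pairs $(C,L)$ is it three?
\end{que}

Finally, the square roots of a line bundle also give quadrics of rank three on an abelian variety. For an ample line bundle $A$, the ideal of the embedding by $A^k$ is generated by quadrics when $k \ge 4$, see \cite{Kempf}.

\begin{que}
In characteristic zero, is the rank index of this embedding equal to three for every $k \ge 4$?
\end{que}

\end{document}
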